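\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oF}{\overline{F}}
\DeclareMathOperator{\slog}{slog}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Percolation with random one-dimensional reinforcements:\\ the critical point and very heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bond percolation on $G\times\ZZ$ in which boxes with iid radii, distributed as $X$, are placed along an axis. Edges are open with probability $q<1$ inside the boxes and $p$ elsewhere. For $p<p_c$, Nascimento, Sanchis and Ungaretti ruled out percolation for overlapping boxes when $EX<\infty$, and for stacked boxes in $\ZZ^d$ when $E\log X<\infty$. We extend the first result to the critical point of $\ZZ^2$. In the second, we weaken the hypothesis to $E(\log X)^\varepsilon<\infty$ for some $\varepsilon>0$, and show that $E\exp((\log\log X)^\beta)<\infty$ is not enough for any $\beta<1$. For regular laws we find the transition at tails of order $2^{-\slog x}$, where $\slog$ is the super-logarithm. This answers two questions of those authors.
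\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} 60K35, 60K37.

\noindent\textbf{\textit{Keywords---}} Inhomogeneous percolation, random reinforcements, critical percolation.

\section{Introduction}

In the percolation model of Broadbent and Hammersley \cite{BH}, the edges of a graph are open independently with the same probability, and one asks whether the origin lies in an infinite open cluster. It is natural to ask how stable the answer is when the edges of a thin region are favoured. We first fix the notation for this problem and then recall what is known.

Throughout, $G$ is an infinite, connected, locally finite, quasi-transitive graph with a distinguished vertex $0$, and $G\times\ZZ$ is its cartesian product with the integers. We write $p_c=p_c(G\times\ZZ)$. Intervals are intervals of integers when the context requires it. If $B_G(r)$ is the ball of radius $r$ around $0$ in $G$, the box of radius $r$ at height $z$ is
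$$
B(z,r)=B_G(r)\times[z-r,z+r].
$$
Given a set of sites $R$, call an edge \emph{reinforced} if both its endpoints are in $R$. Under $\PP^{(R)}_{p,q}$ the edges are independent, and they are open with probability $q$ if reinforced and $p$ if not. The homogeneous measure is $\PP_p$.

We rely on two estimates for $\PP_p$. The first is due to Antunovi\'c and Veseli\'c \cite{AV}: for $p<p_c$ there are $c=c(p)>0$ and $C<\infty$ such that, for all sites $v$ and all $t\ge0$,
\begin{equation}\label{eq:decay}
\PP_p(v\text{ is connected to a site at distance at least }t)\le Ce^{-ct}.
\end{equation}
The second concerns $\ZZ^2$, where $p_c=1/2$. Let $\pi(n)$ be the $\PP_{1/2}$-probability that the origin is connected to the boundary of $[-n,n]^2$ inside the half-plane $\{x\ge0\}$. Duminil-Copin, Manolescu and Tassion \cite{DMT} proved that the exponent of $\pi$ is smaller than $1/2$: there are $c_0>0$ and $\alpha<1/2$ such that
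\begin{equation}\label{eq:arm}
\pi(n)\ge c_0n^{-\alpha}\qquad\text{for all }n\ge1.
\end{equation}
They also pointed to defect lines as a use for this bound. A recent preprint of Zhou \cite{Zhou} gives the exact exponent $1/3$, which we do not need. For the Harris inequality, planar duality and the Russo--Seymour--Welsh (RSW) theorem we refer to \cite{Grimmett}.

The first results on one-dimensional reinforcements concern deterministic regions. By the work of Madras, Schinazi and Schonmann \cite{MSS}, reinforcing a line of $\ZZ^d$ with any $q<1$ does not move the critical point. Zhang \cite{Zhang} proved that in $\ZZ^2$ it does not create an infinite cluster even at $p=1/2$. Szab\'o and Valesin \cite{SV} and de Lima and Sanna \cite{LS} studied the critical curve when cylinders of $G\times\ZZ$ are reinforced. Random reinforcements spread over the whole plane can instead lower the threshold, see \cite{DHKS,BSSS}.

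Our starting point is the paper of Nascimento, Sanchis and Ungaretti \cite{NSU}, who let $R$ be a union of boxes with iid radii, distributed as $X$, along the axis $\{0\}\times\ZZ$. For $p<p_c$ and $q<1$ they proved that there is no percolation in the Overlap Model if $EX<\infty$, nor in the Stack Model if $E\log|B_G(X)|<\infty$. They asked whether Zhang's theorem extends to these models, and whether the Stack Model on $\ZZ^d$ percolates for large $q$ as soon as $E\log X=\infty$ (Questions 3 and 4 of \cite{NSU}).

Our aim is to answer both questions. The first answer is yes: on $\ZZ^2$, a finite mean excludes percolation at $p=1/2$ in both models. The second is no: on graphs of polynomial growth any positive moment of $\log X$ is enough, and regular laws may have far heavier tails still. We complement each result with laws that do percolate. The precise statements are in Subsections \ref{sub:overlap} and \ref{sub:stack}.

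\section{Definition of the models and statement of the results}

Both models are those of \cite{NSU}. An \emph{environment} is a sequence $\Lambda=(X_n)_{n\in\ZZ}$ of independent copies of a random variable $X$ with values in $\NN=\{1,2,\dots\}$. Its law is $\nu$, and $E$ is the corresponding expectation. In each model $\Lambda$ determines boxes $B_n$ of radius $X_n$, and $R=\bigcup_nB_n$. We write $\PP^\Lambda_{p,q}$ for $\PP^{(R)}_{p,q}$, and $\theta^\Lambda(p,q)$ for the $\PP^\Lambda_{p,q}$-probability that the cluster of the origin is infinite.

\subsection{The Overlap Model}\label{sub:overlap}

Here $B_n=B(n,X_n)$. Theorem 1 of \cite{NSU} states that, for $0<p<p_c<q<1$, absence of percolation is equivalent to $EX<\infty$. On the square lattice we show that the equivalence survives at $p=p_c$.

\begin{teo}\label{teo:overlap}
Consider the Overlap Model with $G=\ZZ$, and let $1/2<q<1$. Then
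$$
\theta^\Lambda(1/2,q)=0\quad\nu\text{-a.s.}\qquad\iff\qquad EX<\infty.
$$
\end{teo}

\begin{remark}
By monotonicity, Theorem \ref{teo:overlap} contains Zhang's theorem and the planar case of \cite[Theorem 1]{NSU}. It follows from a deterministic criterion, Proposition \ref{prop:necks}, which does not require $R$ to be made of boxes.
\end{remark}

\subsection{The Stack Model}\label{sub:stack}

Here $B_n=B(Z(n),X_n)$, where $Z(0)=0$ and $Z(n+1)-Z(n)=X_n+X_{n+1}$ for all $n\in\ZZ$. Thus the top of each box is level with the bottom of the next one.

Suppose that $G$ has \emph{polynomial growth}, that is, $|B(0,r)|\le Cr^d$ for some constants $C,d$ and all $r\ge1$. The main example is $G\times\ZZ=\ZZ^d$. The hypothesis of \cite[Theorem 2]{NSU} then reads $E\log X<\infty$. Our main result for this model relaxes it.

\begin{teo}\label{teo:moment}
Consider the Stack Model, with $G$ of polynomial growth.
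\begin{enumerate}[(a)]
\item If $E(\log X)^\varepsilon<\infty$ for some $\varepsilon>0$, then $\theta^\Lambda(p,q)=0$ $\nu$-a.s.\ for all $p<p_c$ and $q<1$.
\item For every $\beta\in(0,1)$ there is a law with $X\ge3$ and $E\exp((\log\log X)^\beta)<\infty$ such that $\theta^\Lambda(p,q)>0$ $\nu$-a.s.\ for all $p>0$ and $q>1/2$.
\end{enumerate}
\end{teo}

Since $(\log X)^\varepsilon=\exp(\varepsilon\log\log X)$, part (b) shows that the power of $\log\log X$ in part (a) cannot be lowered.

The laws in (b) have very sparse supports. For regular laws the transition occurs much further out, and it is detected by a ratio test. Write $\oF(x)=\nu(X>x)$.

\begin{teo}\label{teo:ratio}
Consider the Stack Model, with $G$ of polynomial growth and $X$ unbounded.
\begin{enumerate}[(a)]
\item If $\displaystyle\liminf_{x\to\infty}\oF(\log^2x)/\oF(x)>2$, then $\theta^\Lambda(p,q)=0$ $\nu$-a.s.\ for all $p<p_c$ and $q<1$.
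\item If $\displaystyle\limsup_{x\to\infty}\oF(\sqrt{\log x})/\oF(x)<2$, then $\theta^\Lambda(p,q)>0$ $\nu$-a.s.\ for all $p>0$ and $q>1/2$.
\end{enumerate}
\end{teo}

\begin{remark}\label{rem:slog}
Part (a) applies when $\oF(x)$ is of order $1/\log\log\cdots\log x$, for any fixed number of logarithms. To see the transition, let $\slog x=x$ for $0\le x\le1$ and $\slog x=1+\slog(\log x)$ for $x>1$. The derivative of $\slog$ is at most $1/x$ for $x>1$, so
$$
\slog(x^2)-\slog x=\slog(\log\log x+\log2)-\slog(\log\log x)\longrightarrow0.
$$
Hence, if $\nu(X>n)=\lambda^{-\slog n}$ with $\lambda>1$, both ratios in Theorem \ref{teo:ratio} tend to $\lambda$. For $0<p<p_c$ and $1/2<q<1$, this model percolates if $\lambda<2$ and does not if $\lambda>2$, in every dimension.
\end{remark}

At the critical point of the square lattice, logarithmic moments no longer suffice.

\begin{teo}\label{teo:critical}
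Consider the Stack Model with $G=\ZZ$.
\begin{enumerate}[(a)]
\item If $EX<\infty$, then $\theta^\Lambda(1/2,q)=0$ $\nu$-a.s.\ for all $q<1$.
\item For every $\beta\in(0,1)$ there is a law with $EX^\beta<\infty$ such that $\theta^\Lambda(1/2,q)>0$ $\nu$-a.s.\ for all $q>1/2$.
\end{enumerate}
\end{teo}

\section{The Overlap Model: Proof of Theorem \ref{teo:overlap}}\label{sec:overlap}

In this section $G=\ZZ$. As in \cite{NSU}, we look for heights from which $R$ is seen inside a thin double cone. At $p=1/2$ one such height is not enough. We use a positive density of them, and show by a second moment argument that one is reached by dual arms from both sides.

\begin{defi}
Let $L,M\in\NN$. An integer $y$ is an \emph{$(L,M)$-neck} of $R\subset\ZZ^2$ if
$$
|x'|\le M+\frac{|y'-y|}{2L}\qquad\text{for all }(x',y')\in R.
$$
\end{defi}

\begin{prop}\label{prop:necks}
There is a universal $L$ with the following property. Suppose that, for some $M$ and some $\kappa>0$, each of the intervals $[2n,3n]$ and $[-3n,-2n]$ contains at least $\kappa n$ $(L,M)$-necks of $R$ for all large $n$. Then, for every $q<1$, there is $\PP^{(R)}_{1/2,q}$-a.s.\ no infinite cluster.
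\end{prop}

\begin{proof}
Write $\PP=\PP^{(R)}_{1/2,q}$. We work on the dual lattice and label the dual site $(x+\frac12,y+\frac12)$ by $(x,y)$. A dual edge is dual-open if the edge it crosses is closed. All paths and crossings below are dual-open.

Let $L\ge8$, to be fixed shortly, and set $r_0=4(M+2)$ and $r_k=r_0L^k$. If $y$ is a neck and $r\ge r_0$, then
\begin{equation}\label{eq:free}
\text{no dual edge in }\{|x|\ge r\}\times[y-Lr,y+Lr]\text{ crosses a reinforced edge.}
\end{equation}
Indeed, an endpoint $(x',y')$ of a crossed edge has $|x'|\ge r-1$ and $|y'-y|\le Lr+1$, and $r-1>M+r/2+1$.

\medskip\noindent\emph{Step 1: arms that avoid the cone.}
Let $Q_k(s)=[r_k,r_k+s]\times[-s,s]$, a half-box in the half-plane $\HH_k=\{x\ge r_k\}$. A \emph{half-circuit of size $s$} in $\HH_k$ is a path in $Q_k(2s)\setminus Q_k(s)$ that joins the upper and lower halves of the line $x=r_k$. Let $\cE_k$ be the event that there are
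\begin{enumerate}[(i)]
\item a path in $Q_k(r_{k+1})$ from $Q_k(r_k)$ to the top, bottom or right side of $Q_k(r_{k+1})$;
\item half-circuits of sizes $r_k$ and $r_{k+1}/2$ in $\HH_k$;
\item a left-right crossing of $[r_{k+1}/4,4r_{k+1}]\times[0,r_{k+1}/4]$.
\end{enumerate}
This event depends only on the edges of
\begin{equation}\label{eq:support}
[r_k,4r_{k+1}]\times[-r_{k+1},r_{k+1}].
\end{equation}
The path in (i) meets both half-circuits, and the crossing in (iii) meets the larger one. After its last visit to the line $x=r_{k+1}$, that crossing also meets every half-circuit of size $r_{k+1}$ in $\HH_{k+1}$. So the paths provided by consecutive events $\cE_k$ are connected to each other.

Let $e_k=\PP_{1/2}(\cE_k)$ and let $\pi_k$ be the $\PP_{1/2}$-probability of (i). By RSW and the Harris inequality, $e_k\ge c_1\pi_k$ with $c_1>0$ universal, and $\inf_ke_k>0$ for each $L$. An arm to distance $r_N$ crosses $N$ edge-disjoint half-annuli, so $\pi(r_N)\le\prod_{k<N}\pi_k$. Fix $\gamma\in(\alpha,1/2)$, and then $L\ge8$ such that $c_1L^{\gamma-\alpha}\ge2$. By \eqref{eq:arm},
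$$
u_N:=L^{\gamma N}\prod_{k<N}e_k\ge c_0r_0^{-\alpha}2^N\longrightarrow\infty.
$$
There are therefore infinitely many $N$ with $u_N=\max_{j\le N}u_j$, that is,
\begin{equation}\label{eq:record}
\prod_{j\le k<N}e_k\ge L^{-\gamma(N-j)}\qquad\text{for all }0\le j\le N.
\end{equation}
Fix a large such $N$ and put $n=r_N$. From now on, $c$ and $C$ are positive constants that do not depend on $N$.

\medskip\noindent\emph{Step 2: the second moment.}
Let $A_y$ be the event that the translates by $(0,y)$ of $\cE_0,\dots,\cE_{N-1}$, and of their mirror images under $x\mapsto-x$, all occur. Put
$$
I_j=\PP_{1/2}\Bigl(\bigcap_{k<j}\cE_k\Bigr),\qquad O_j=\PP_{1/2}\Bigl(\bigcap_{j\le k<N}\cE_k\Bigr),\qquad \Pi=O_0.
$$
By \eqref{eq:record} and the Harris inequality, $O_j\ge L^{-\gamma(N-j)}$. Let $S$ be the set of necks in $[2n,3n]$. For $y\in S$, \eqref{eq:free} and \eqref{eq:support} show that $A_y$ involves no reinforced edge. Hence $\PP(A_y)=\Pi^2$.

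Let $y,y'\in S$ satisfy $r_j\le|y-y'|<r_{j+1}$, with $1\le j\le N$. On each side of the axis consider three groups of events: the scales $k<j-1$ around $y$, the scales $k<j-1$ around $y'$, and the scales $k\ge j$ around $y$. By \eqref{eq:support} and $L\ge8$, the six groups use disjoint sets of edges. The Harris inequality gives $\Pi\ge I_{j-1}e_{j-1}O_j$, so
$$
\PP(A_y\cap A_{y'})\le\bigl(I_{j-1}^2O_j\bigr)^2\le\frac{\Pi^4}{e_{j-1}^4O_j^2}\le C\,\Pi^4L^{2\gamma(N-j)}.
$$
If $|y-y'|<r_1$, the final bound holds with $j=0$, because $\PP(A_y)=\Pi^2\le\Pi^4L^{2\gamma N}$.

Let $Y$ be the number of $y\in S$ for which $A_y$ occurs and the segment $[-4r_0,4r_0]\times\{y\}$ is dual-open. The segment is dual-open with probability at least $\min(1-q,1/2)^{8r_0}$, so $\EE Y\ge c|S|\Pi^2$. Since $2\gamma<1$,
$$
\EE Y^2\le C|S|\Pi^4\sum_{j=0}^Nr_{j+1}L^{2\gamma(N-j)}\le C|S|\Pi^4n.
$$
By the Cauchy--Schwarz inequality, $\PP(Y>0)\ge c|S|/n\ge c\kappa$.

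\medskip\noindent\emph{Step 3: circuits.}
The segment at height $y$ meets the smallest half-circuit on each side. So, if $Y>0$, the rectangle $[-4n,4n]\times[n,4n]$ is crossed from left to right. The same argument applies to $[-4n,4n]\times[-4n,-n]$. By \eqref{eq:free} with $r=n$ and any $y\in S$, the rectangles $[3n,4n]\times[-4n,4n]$ and $[-4n,-3n]\times[-4n,4n]$ involve no reinforced edge. By RSW, each of them is crossed vertically with probability at least $c$.

The four crossings contain a dual circuit around $(-n,n)^2$. By the Harris inequality,
$$
\PP\bigl((-n,n)^2\text{ meets an infinite open cluster}\bigr)\le1-c
$$
for infinitely many $n$. Thus an infinite cluster exists with probability at most $1-c$, and hence with probability $0$ by Kolmogorov's zero-one law.
\end{proof}

\begin{lema}\label{lema:necks}
If $EX<\infty$, then in both models $R$ satisfies the hypothesis of Proposition \ref{prop:necks} $\nu$-a.s.
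\end{lema}

\begin{proof}
Almost surely $X_j/|j|\to0$ as $|j|\to\infty$. So, for $M$ large, the event
$$
F_k=\Bigl\{2X_{k+j}\le M+\frac{|j|}{2L}\text{ for all }j\in\ZZ\Bigr\}
$$
has positive probability. By the ergodic theorem, the set of $k$ for which $F_k$ occurs has a positive asymptotic density in each half-line.

Suppose that $F_k$ occurs and let $(x',y')\in B_{k+j}$, so that $|x'|\le X_{k+j}$. In the Overlap Model $|y'-k|\ge|j|-X_{k+j}$, and hence $k$ is a neck. In the Stack Model $|y'-Z(k)|\ge|j|$, and hence $Z(k)$ is a neck. Since $Z(k)/k\to2EX$, these necks also have a positive asymptotic density in each half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:overlap}]
If $EX<\infty$, apply Lemma \ref{lema:necks} and Proposition \ref{prop:necks}. The converse is as in \cite[Proposition 1]{NSU}. If $EX=\infty$, then a.s.\ $X_n\ge n$ for infinitely many $n\ge1$. Likewise $X_n\ge2n$ infinitely often, so $R=\ZZ^2$, and there is percolation because $q>1/2$.
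\end{proof}

\section{The Stack Model: Proof of Theorems \ref{teo:moment} and \ref{teo:critical}}\label{sec:stack}

For $m<n$ define
$$
\rho(m,n)=\min(X_m,X_n),\qquad D(m,n)=\sum_{m<i<n}X_i.
$$
The vertical distance between $B_m$ and $B_n$ is $2D(m,n)$, and $D(m,n)\ge n-m-1$. We first prove two criteria, one against percolation and one for it, that involve only these numbers.

Suppose that $|B(0,r)|\le Cr^d$, fix $p<p_c$, and put $K=d/c$, with $c=c(p)$ as in \eqref{eq:decay}.

\begin{defi}
Let $a\ge1$. A pair $m<n$ is an \emph{$a$-link} if
$$
\rho(m,n)>a\qquad\text{and}\qquad D(m,n)<K\log\rho(m,n).
$$
A finite interval $J\subset\ZZ$ is \emph{$a$-isolated} if no $a$-link has exactly one end in $J$.
\end{defi}

Links are allowed to pass over an isolated interval. This is where we gain on \cite{NSU}, whose argument disconnects everything above a box from everything below it. Trapping a cluster between two cuts, beneath longer edges, is an idea from one-dimensional long-range percolation; see Gracar and Lees \cite{GL}, who build on Newman and Schulman \cite{NS}.

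\begin{prop}\label{prop:isolated}
Suppose that, for some $a$,
\begin{equation}\label{eq:isolated}
\inf_{N\ge1}\nu\bigl([-N,N]\text{ is contained in an $a$-isolated interval}\bigr)>0.
\end{equation}
Then $\theta^\Lambda(p,q)=0$ $\nu$-a.s.\ for every $q<1$.
\end{prop}

\begin{proof}
The events in \eqref{eq:isolated} decrease with $N$ and their intersection is shift invariant. By ergodicity it has probability one. Fix $\Lambda$ in it and an $a$-isolated interval $J$.

Let $m<n$ have exactly one end in $J$, and write $D=D(m,n)$. The pair is not a link, so $\rho(m,n)\le ae^{D/K}$, and the smaller of the two boxes has at most $Ca^de^{cD}$ sites. By \eqref{eq:decay} and a union bound over these sites, $B_m$ and $B_n$ are joined by an open path of non-reinforced edges with probability at most $C'a^de^{-cD}$. Choose $D_0\ge1$ so that this is at most $e^{-cD/2}$ for $D\ge D_0$.

If $D\ge D_0$, let $F_{m,n}$ be the event that there is no such path. If $D<D_0$, let $F_{m,n}$ be the event that all edges incident to the smaller box are closed. For each $j$, at most $2j$ of our pairs have $n-m=j$, and these have $D\ge j-1$. In particular boundedly many pairs have $D<D_0$, and each of them involves boundedly many edges. The events $F_{m,n}$ are decreasing, so the Harris inequality gives
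$$
\PP^\Lambda_{p,q}\Bigl(\bigcap F_{m,n}\Bigr)\ge c'\prod_{j\ge1}\bigl(1-e^{-c\max(j-1,1)/2}\bigr)^{2j}=:c''>0,
$$
where $c'$ and $c''$ do not depend on $J$.

Suppose that all the $F_{m,n}$ occur and that an infinite self-avoiding open path starts in $R_J=\bigcup_{n\in J}B_n$. We claim that it avoids $\bigcup_{n\notin J}B_n$. Otherwise, take a shortest subpath between these two sets. It joins $B_m$ and $B_n$ for one of our pairs. If $D<D_0$, this is impossible because the sites of the smaller box have no open edge. If $D\ge D_0$, the subpath has length at least $2$ and its interior sites are outside $R$. It then uses no reinforced edge, which contradicts $F_{m,n}$.

Since $R_J$ is finite, the infinite path eventually uses only non-reinforced edges. This has probability zero because $p<p_c$. So $R_J$ meets an infinite cluster with probability at most $1-c''$. Almost surely every infinite cluster meets $R$, and $J$ can be chosen to contain any $[-N,N]$. Hence an infinite cluster exists with probability at most $1-c''$, and Kolmogorov's zero-one law finishes the proof.
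\end{proof}

The second criterion holds for every $G$.

\begin{prop}\label{prop:chain}
Let $q>1/2$. Fix an environment and indices $n_1<n_2<\cdots$, and write $\rho_j=\rho(n_j,n_{j+1})$ and $D_j=D(n_j,n_{j+1})$. Suppose that $\sum_j\exp(-\rho_j^\kappa)<\infty$ for every $\kappa>0$, and that one of the following holds:
\begin{enumerate}[(i)]
\item $p>0$ and $D_j=o(\log\rho_j)$;
\item $p\ge1/2$ and $D_j\le\rho_j^{1-\eta}$ for some $\eta\in(0,1)$ and all large $j$.
\end{enumerate}
Then $\theta^\Lambda(p,q)>0$.
\end{prop}

\begin{proof}
A geodesic ray from $0$ in $G$ gives a copy of $\{0,1,\dots\}\times\ZZ$ in $G\times\ZZ$, and we use only this copy. In it, $B_n$ is the rectangle $[0,X_n]\times[b_n,t_n]$, where $b_n=Z(n)-X_n$ and $t_n=Z(n)+X_n$. By duality and subcritical exponential decay, there is $c_q>0$ such that
\begin{equation}\label{eq:super}
\PP_q\bigl([0,\ell]\times[0,w]\text{ has no horizontal open crossing}\bigr)\le\ell e^{-c_qw}.
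\end{equation}

\emph{Between two boxes.} Write $r=\rho_j$, $t=t_{n_j}$ and $b=b_{n_{j+1}}=t+2D_j$. We claim that, for some $\kappa>0$ and all large $j$,
\begin{equation}\label{eq:bridge}
\PP^\Lambda_{p,q}\bigl([0,r]\times[t-r,b+r]\text{ has no vertical open crossing}\bigr)\le\exp(-r^\kappa).
\end{equation}
Let $w=\lceil r^{1/4}\rceil$ in case (i) and $w=\lceil r^{1-\eta}\rceil$ in case (ii). The rectangle contains at least $r/(2w)$ disjoint columns $I\times[t-r,b+r]$, with $I$ an interval of $w+1$ points. A column is crossed vertically if the following two events occur:
\begin{itemize}
\item[$U$:] $I\times[t-r,t]$ and $I\times[b,b+r]$ are crossed vertically, and the squares $I\times[t-w,t]$ and $I\times[b,b+w]$ are crossed horizontally;
\item[$V$:] $I\times[t-w,b+w]$ is crossed vertically.
\end{itemize}
By \eqref{eq:super}, $U$ has probability at least $1/2$ for large $r$. In case (ii) we have $D_j\le w$, so the probability of $V$ is bounded below by RSW.

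In case (i), the lower square is crossed vertically with probability at least $1/2$. So there is $x\in I$ such that $(x,t)$ is connected within that square to its bottom with probability at least $1/(2w+2)$. By reflection the same $x$ works for the upper square. Opening the segment $\{x\}\times[t,b]$ shows that $V$ has probability at least
$$
(2w+2)^{-2}\min(p,q)^{2D_j}=r^{-1/2-o(1)}.
$$
In both cases \eqref{eq:bridge} follows from the Harris inequality and the independence of the columns.

\emph{Inside a box.} Let $n=n_j$, with $j\ge2$. For every integer $s\in[\rho_{j-1},X_n]$, require a horizontal crossing of $[0,s]\times[b_n,b_n+s-1]$ and a vertical crossing of $[0,s]\times[b_n,b_n+s]$. The vertical crossing of index $s$ meets the horizontal crossings of indices $s$ and $s+1$, so all of them are connected. Require the reflected crossings at the top of $B_n$, for $s\in[\rho_j,X_n]$. Finally, require a vertical crossing of the whole rectangle $B_n$, which joins the two families. By \eqref{eq:super}, these requirements fail with probability at most $C(e^{-c_q\rho_{j-1}/2}+e^{-c_q\rho_j/2})$.

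By the Borel--Cantelli lemma, almost surely all the crossings above exist for all large $j$. The crossing in \eqref{eq:bridge} meets the horizontal crossings of index $\rho_j$ at the top of $B_{n_j}$ and at the bottom of $B_{n_{j+1}}$. So there is an infinite cluster. Every edge is open with positive probability, and therefore $\theta^\Lambda(p,q)>0$.
\end{proof}

We will apply Proposition \ref{prop:chain} to laws with sparse support.

\begin{lema}\label{lema:sparse}
Let $X$ take the values $r_1<r_2<\cdots$, and put
$$
u_k=\nu(X\ge r_k)>0,\qquad N_k=\lceil k/u_{k+1}\rceil,\qquad g_k=\lceil3u_k^{-1}\log N_k\rceil.
$$
Almost surely there are indices $n_1<n_2<\cdots$ whose consecutive pairs split into groups, one for each large $k$, such that group $k$ has at most $N_k$ pairs, each with $\rho\ge r_k$ and $D\le g_kr_{k-1}$.
\end{lema}

\begin{proof}
Let $\tau_k$ be the first $n\ge1$ with $X_n\ge r_k$. Then $\tau_k\to\infty$ and $\nu(\tau_{k+1}>N_k)\le e^{-k}$. The probability that $[1,N_k]$ contains $g_k$ consecutive indices with $X_n<r_k$ is at most $N_ke^{-u_kg_k}\le k^{-2}$. Almost surely neither event occurs for large $k$. Let group $k$ consist of the consecutive pairs of $\{n\in[\tau_k,\tau_{k+1}]:X_n\ge r_k\}$.
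\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[fill=green!20] (-6,-1) -- (-6,0) -- (6,0) -- (6,-1);
\draw[fill=green!20] (-1,0) rectangle (1,2);
\foreach \i in {0,...,4} {\draw[fill=green!20] (-0.15,2+0.3*\i) rectangle (0.15,2.3+0.3*\i);}
\draw[fill=green!20] (-6,4.5) -- (-6,3.5) -- (6,3.5) -- (6,4.5);
\node at (0,-0.5) {$B_m$};
\node at (0,1) {$B_k$};
\node at (0,4) {$B_n$};
\node[right] at (0.3,2.75) {\small $\ell$ small boxes};
\end{tikzpicture}
\caption{A gate. The small boxes stop links of radius up to $2r$, and $B_k$ stops those of radius up to $e^{r/K}$.}
\label{fig:gate}
\end{figure}

\begin{proof}[Proof of Theorem \ref{teo:moment}]
(a) We verify \eqref{eq:isolated}. Suppose first that $E\log X<\infty$, which is the case covered by \cite{NSU}. An $a$-link with $m\le0<n$ has $X_n>a$ and $K\log X_n>n-1$. Such a link therefore exists with probability at most $E[(K\log X+1)\mathbf 1_{\{X>a\}}]$, which is less than $1$ for large $a$. By ergodicity, each half-line contains infinitely many $k$ such that no link has $m\le k<n$. Any two of them bound an isolated interval.

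Now suppose that $E\log X=\infty$, and let $\eta=\varepsilon/4$. There are infinitely many powers of two $r$ such that
\begin{equation}\label{eq:mass}
\nu(r<X\le2r)\ge r^{-\eta},
\end{equation}
since otherwise $E\log X$ would be finite. Choose $a$ with $\nu(X\le a)^K\ge e^{-\eta/2}$. For $r$ as in \eqref{eq:mass}, put $\ell=\lceil K\log2r\rceil$, and call $k$ a \emph{gate} if
$$
r<X_k\le2r\qquad\text{and}\qquad X_{k+1},\dots,X_{k+\ell}\le a;
$$
see Figure \ref{fig:gate}. For large $r$, a given $k$ is a gate with probability at least $r^{-2\eta}$.

Let $k$ be a gate and let $(m,n)$ be an $a$-link with $m\le k<n$. As $X_n>a$, we have $n>k+\ell$. Hence $D(m,n)\ge\ell$, which forces $\rho(m,n)>2r$. Then $m\neq k$, so $D(m,n)\ge X_k>r$, and finally
\begin{equation}\label{eq:huge}
\rho(m,n)>e^{r/K}.
\end{equation}

Fix $N$, put $t=\lfloor r^{3\eta}\rfloor$, and let $r\to\infty$ along \eqref{eq:mass}. Each of $[-t,-N-1]$ and $[N,t]$ contains at least $t/(4\ell)$ disjoint blocks of $\ell+1$ indices, and $r^{-2\eta}t/\ell\to\infty$. So, with probability tending to one, these two intervals contain gates $k^-$ and $k^+$. By Markov's inequality and $3\eta<\varepsilon$,
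$$
\nu\Bigl(\max_{|i|\le t}X_i>e^{r/K}\Bigr)\le(2t+1)(K/r)^\varepsilon E(\log X)^\varepsilon\longrightarrow0.
$$
If both gates exist and the maximum is at most $e^{r/K}$, then $(k^-,k^+]$ is $a$-isolated by \eqref{eq:huge}. This proves \eqref{eq:isolated}.

\medskip
(b) Choose $\gamma\in(\beta,1)$ and $A\in\NN$ with $\gamma+1/A<1$. In Lemma \ref{lema:sparse} take
$$
r_1=3,\qquad r_{k+1}=\lceil\exp(r_k^A)\rceil,\qquad u_k=\exp\bigl(-(\log\log r_k)^\gamma\bigr)\quad(k\ge2).
$$
The required moment is finite because $\gamma>\beta$. We have $\log N_k=O((\log r_k)^\gamma)$, $u_k^{-1}=(\log r_k)^{o(1)}$ and $r_{k-1}\le(\log r_k)^{1/A}$. Therefore
$$
g_kr_{k-1}\le(\log r_k)^{\gamma+1/A+o(1)}=o(\log r_k),
$$
and $\sum_kN_k\exp(-r_k^\kappa)<\infty$ for all $\kappa>0$. Case (i) of Proposition \ref{prop:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:critical}]
Part (a) follows from Lemma \ref{lema:necks} and Proposition \ref{prop:necks}. For (b), take $\gamma$ and $A$ as in the previous proof, and set $r_1=3$, $r_{k+1}=r_k^A$ and $u_k=r_k^{-\gamma}$ for $k\ge2$. Then $EX^\beta<\infty$. For large $k$ we have $N_k\le r_k^A$ and $g_kr_{k-1}\le r_k^{\gamma+1/A+o(1)}$. Lemma \ref{lema:sparse} and case (ii) of Proposition \ref{prop:chain} give the result.
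\end{proof}

\section{The Stack Model: Proof of Theorem \ref{teo:ratio}}

We compare the model with site percolation on the binary tree. The constant $2$ comes from its critical parameter $1/2$.

For $s>0$ let $\psi(s)=\min\{x\in\NN:\oF(x)\le e^{-s}\}$. This function is non-decreasing, tends to infinity, and satisfies
\begin{equation}\label{eq:quantile}
\psi(s)>x\iff\oF(x)>e^{-s}\qquad\text{for all real }x\ge0.
\end{equation}
We may thus take $X_n=\psi(H_n)$, where the \emph{levels} $H_n$ are iid exponential variables of mean one. Call $m<n$ an \emph{arch} if $H_i<\min(H_m,H_n)$ for all $m<i<n$. For $h>0$, let $\tau_h$ be the first $n\ge1$ with $H_n>h$, and let $W_h$ be the possibly empty word $(H_1,\dots,H_{\tau_h-1})$.

Now attach iid exponential variables $\xi_v$ of mean one to the vertices of the infinite binary tree with root $o$. Set $s_o=h$, and $s_{v'}=s_v-\xi_v$ for both children $v'$ of $v$. If $s_v>0$, define the \emph{word of $v$} as follows. It is empty if $\xi_v\ge s_v$. Otherwise it is the word of the left child, followed by the letter $s_v-\xi_v$, followed by the word of the right child.

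The next lemma is a form of the classical relation between Cartesian trees \cite{Vuillemin}, random binary search trees and the Yule process \cite{Pittel}. We include the proof.

\begin{lema}\label{lema:tree}
The word of $o$ is a.s.\ finite and has the law of $W_h$. Suppose that it is the word of levels between two indices $m_0<n_0$ whose levels exceed $h$. Then the arches in $[m_0,n_0]$ are exactly the pairs that flank the words of the vertices $v$ with $s_v>0$. For $v\ne o$, the smaller level at the ends of this arch is $s_v$.
\end{lema}

\begin{proof}
The law of $W_h$ has density $f_h(x_1,\dots,x_j)=e^{-h}\prod_ie^{-x_i}$ on $\bigcup_{j\ge0}(0,h]^j$. Split a non-empty word at its largest letter $s$, as $(w',s,w'')$. Then
$$
f_h(w',s,w'')=e^{-(h-s)}f_s(w')f_s(w'').
$$
So $W_h$ is empty with probability $e^{-h}$, its largest letter has density $e^{-(h-s)}$ on $(0,h)$, and given this letter the two remaining words are independent copies of $W_s$. Iterating gives the construction above. It terminates because $W_h$ is finite.

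An arch in $[m_0,n_0]$ other than $(m_0,n_0)$ cannot have the largest letter strictly between its ends. It therefore lies on one side of that letter, and the remaining claims follow by induction.
\end{proof}

Given $\lambda>1$, put $\delta=\log\lambda$ and call $v$ \emph{short} if $\xi_v\le\delta$. Vertices are short independently with probability $1-1/\lambda$, which exceeds $1/2$ exactly when $\lambda>2$.

\begin{proof}[Proof of Theorem \ref{teo:ratio}(a)]
Fix $p<p_c$ and $K$ as in Section \ref{sec:stack}, and take $\lambda>2$ smaller than the lower limit. Choose $a\ge\psi(\delta)$ such that, for all integers $r>a$,
$$
\oF(\log^2(r-1))\ge\lambda\oF(r-1)\qquad\text{and}\qquad\log^2(r-1)\ge K\log r.
$$
Let $(m,n)$ be an $a$-link, and write $s=\min(H_m,H_n)$ and $r=\psi(s)=\rho(m,n)$. Then $s>\delta$. By \eqref{eq:quantile} we have $\oF(r-1)>e^{-s}$, so $\oF(\log^2(r-1))>e^{-(s-\delta)}$, and so $\psi(s-\delta)>K\log r>D(m,n)$. We conclude that
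\begin{equation}\label{eq:drop}
s>\delta\qquad\text{and}\qquad H_i<s-\delta\quad\text{for all }m<i<n.
\end{equation}
In particular every link is an arch. Moreover, in Lemma \ref{lema:tree}, the arch of a short vertex $v\neq o$ is not a link. Indeed, either $s_v\le\delta$, or its word contains the letter $s_v-\xi_v\ge s_v-\delta$.

Since $\lambda>2$, a given vertex starts an infinite descending ray of short vertices with some probability $\sigma>0$. Let $h>2\delta$ and $j=\lfloor e^{h-2\delta}/2\rfloor$. Denote the left and right children of $o$ by $\mathtt 0,\mathtt 1$, and those of $\mathtt 0$ by $\mathtt{00},\mathtt{01}$. Consider the event that
\begin{itemize}
\item $o$ and $\mathtt 0$ are short;
\item both $\mathtt{00}$ and $\mathtt 1$ start infinite rays of short vertices;
\item the word of $\mathtt{01}$ has at least $j$ letters.
\end{itemize}
For $s\ge h-2\delta$, the word $W_s$ has at least $j$ letters with probability $(1-e^{-s})^j\ge1/2$. So our event has probability at least $\sigma^2/8$.

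Suppose that it occurs and that the word of $o$ lies between $m_0$ and $n_0$, as in Lemma \ref{lema:tree}. On each of the two rays, the last vertex with $s_v>0$ has an empty word. The arches of these two vertices have the form $(k^-,k^-+1)$ and $(k^+,k^++1)$. The interval $J=(k^-,k^+]$ contains all positions of the word of $\mathtt{01}$.

We claim that $J$ is $a$-isolated, whatever the levels outside $[m_0,n_0]$. A link with exactly one end in $J$ is an arch with an end of level at most $h$. It is therefore contained in $[m_0,n_0]$, and it is the arch of a vertex $v\ne o$. It passes over $(k^-,k^-+1)$ or $(k^+,k^++1)$, so $v$ is $\mathtt 0$ or lies on one of the rays. Then $v$ is short, a contradiction.

It remains to locate the origin. Fix $N$. For $i\ge1$, let $C_i$ be the event that $-i$ is the last non-positive index of level greater than $h$ and that $[-N,N]$ lies in an $a$-isolated interval. These events are disjoint. We have $H_{-i}>h$ with probability $e^{-h}$, and the word that follows $-i$ is an independent copy of $W_h$. With probability at least $\sigma^2/8$, the word $W_h$ has at least $j-2N$ positions $i$ with $[i-N,i+N]$ inside an interval $J$ as above. Summing over $i$,
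$$
\nu\Bigl(\bigcup_{i\ge1}C_i\Bigr)\ge e^{-h}\,\frac{\sigma^2}{8}\,(j-2N)\xrightarrow[h\to\infty]{}\frac{\sigma^2}{16\lambda^2}.
$$
The limit does not depend on $N$, so Proposition \ref{prop:isolated} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ratio}(b)]
Take $\lambda\in(1,2)$ larger than the upper limit. For large $s$ we have $\oF(\sqrt{\log\psi(s)})\le\lambda\oF(\psi(s))\le e^{-(s-\delta)}$. By \eqref{eq:quantile},
\begin{equation}\label{eq:tower}
\psi(s-\delta)\le\sqrt{\log\psi(s)}.
\end{equation}
Thus $\psi$ grows like a tower of exponentials. In particular, $\log\psi(h/2)\ge e^{8h}$ for large $h$.

Let $h$ be a large integer and $j=\lfloor h/(2\delta)\rfloor$. Call the tree of Lemma \ref{lema:tree} \emph{shallow} if no path from $o$ to generation $j$ consists only of short vertices. This fails with probability at most $(2-2/\lambda)^j$, which is exponentially small in $h$. In a shallow tree, the first non-short vertex $v$ on each ray from $o$ satisfies $s_v\ge h-j\delta\ge h/2$. The arches of these vertices, placed end to end, lead from $m_0$ to $n_0$. Each of them has end levels at least $s_v$ and interior levels less than $s_v-\delta$. By \eqref{eq:tower}, such an arch $(m,n)$ satisfies
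\begin{equation}\label{eq:steps}
\rho(m,n)\ge\psi(h/2)\qquad\text{and}\qquad D(m,n)\le(n-m)\sqrt{\log\rho(m,n)}.
\end{equation}

Consider the first $h$ positive indices of level greater than $h$. The words between them are independent copies of $W_h$. The index $\tau_{h+1}$ fails to be one of them with probability $(1-1/e)^h$, and $\nu(\tau_{h+1}>e^{2h})\le e^{1-h}$. By the Borel--Cantelli lemma, almost surely the following hold for all large $h$: the index $\tau_{h+1}$ is one of these $h$ indices, it is at most $e^{2h}$, and all the corresponding trees are shallow.

For such $h$ we can go from $\tau_h$ to $\tau_{h+1}$ by at most $e^{2h}$ steps that satisfy \eqref{eq:steps}. Each step has
$$
D\le e^{2h}\sqrt{\log\rho}\le(\log\rho)^{3/4}.
$$
Also $\sum_he^{2h}\exp(-\psi(h/2)^\kappa)<\infty$ for every $\kappa>0$. Concatenating the steps over $h$ gives a sequence to which case (i) of Proposition \ref{prop:chain} applies.
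\end{proof}

\section{Open Questions}

We finish with some cases that our arguments do not reach.

\begin{enumerate}
\item The proof of Theorem \ref{teo:overlap} uses planarity. Which moments of $X$ exclude percolation at $p=p_c$ in $\ZZ^d$ for $d\ge3$?

\item Does the law of Remark \ref{rem:slog} percolate when $\lambda=2$? The associated percolation on the binary tree is then critical.

\item In the Stack Model on $\ZZ^2$ at $p=1/2$, let $\nu(X>n)=(n+1)^{-\beta}$. Theorem \ref{teo:critical} excludes percolation for $\beta>1$. Is there a transition at some $\beta\in(0,1)$?

\item Theorems \ref{teo:moment}(a) and \ref{teo:ratio}(a) assume polynomial growth. How far can the condition $E\log|B_G(X)|<\infty$ of \cite{NSU} be relaxed on graphs of faster growth?
\end{enumerate}

\end{document}
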